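\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\cln}[3]{(#1\succeq #2\mid #3)}
\newcommand{\step}[2]{\stackrel{\textnormal{(#1)}}{#2}}

\begin{document}

\title{A One-Identity Converse for Source Coding with Conditionally Less Noisy Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timo, Oechtering and Wigger found the rate-distortion (RD) function of Heegard and Berger's problem when one receiver must recover a function of the source and the other has conditionally less noisy side information. We give a short proof of their theorem. The existing converses treat the first receiver, the less noisy condition and the second receiver by separate $n$-letter arguments. We show that one identity, proved by a single telescoping sum, does the work of all three. It splits the conditional information in the message exactly into three single-letter terms, and each term is then bounded in one step. The same proof covers successive refinement with any number of stages.
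\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} RD function for one receiver with side information was found by Wyner and Ziv~\cite{WZ} in 1976. Heegard and Berger~\cite{HB} asked what happens when one message must serve several such receivers, and they answered the question for degraded side information. Timo, Oechtering and Wigger~\cite[Thm.~6]{TOW} later solved a two-receiver case in which the side information need not be degraded: Receiver~1 wants a function $\tilde X$ of the source $X$, and the side information $Y_2$ of Receiver~2 is \emph{conditionally less noisy} than the side information $Y_1$ of Receiver~1.\footnote{Statement numbers and comparisons refer to the arXiv version of~\cite{TOW}.}

The converse in~\cite{TOW} consists of three $n$-letter arguments. A block form of Fano's inequality handles Receiver~1. A single-letterization lemma handles the less noisy condition; its proof expands two mutual informations and cancels their cross terms with an identity of Kramer~\cite{Kramer}. A Wyner-Ziv expansion and a convexity argument handle Receiver~2. Unal and Wagner~\cite{UW} rederived the converse from a linear-programming bound. They track the information in the message as the side information of a hypothetical receiver varies, with one rule for refining the side information and another, imported from~\cite[Lem.~1]{TOW}, for less noisy comparisons. Benammar and Zaidi~\cite{BZ} solved a related problem with degraded reconstruction sets, and they note that their result does not imply the theorem of~\cite{TOW}.

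In this paper, we observe that the three arguments are instances of one. We adopt the hypothetical receiver of~\cite{UW} and move its observation along the path
\begin{equation}\label{Eqn:Path}
Y_1\ \longrightarrow\ (\tilde X,Y_1)\ \longrightarrow\ (\tilde X,Y_2)\ \longrightarrow\ (X,Y_2).
\end{equation}
Each move is made one letter at a time, so the change in the entropy of the message \emph{equals} a single-letter quantity. This is so whether or not the new observation refines the old one. When it does, the resulting auxiliary random variable automatically carries what the corresponding receiver needs for decoding. No other $n$-letter argument is required.

The identity behind each move is not new, although we prove it in full. It is a form of a classical identity~\cite[Lem.~17.12]{CK}, and its instance for the middle move is the equality in~\cite[Lem.~1]{TOW}. Exchanging one letter at a time is also how Wang and Nair~\cite[Lem.~1]{WN} treat less noisy broadcast channels; see~\cite[Sec.~6]{PW} for the tensorization of the less noisy order. Our contribution is to obtain the whole converse from this one step.

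\emph{Paper Outline:} Section~\ref{Sec:Lemma} states the identity, Section~\ref{Sec:HB} applies it to the theorem of~\cite{TOW}, and Section~\ref{Sec:SR} treats successive refinement. The appendices hold the proofs. Apart from textbook facts, we use only the single-receiver results of Wyner and Ziv quoted in Theorem~\ref{Thm:WZ}.

\emph{Notation:} Alphabets are finite and written in calligraphic font, and logarithms are to base two. Boldface denotes a string of $n$ letters, $\bm U=(U_1,\ldots,U_n)$. We put $U_i^k=(U_i,\ldots,U_k)$, which is empty if $k<i$. Markov chains are written $A\markov B\markov C$, and $H_\text{b}$ is the binary entropy function.

\section{An Exchange Lemma}\label{Sec:Lemma}

Let $(\bm X,\bm T)$ consist of $n$ independent and identically distributed (i.i.d.) copies of a pair $(X,T)$, and let $M$ satisfy $M\markov\bm X\markov\bm T$. In our applications, $M$ is the message and $T$ collects the side information of all receivers. Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of $(M,\bm X,\bm T)$. The pair $(X_Q,T_Q)$ has the law of $(X,T)$, so we identify the two.

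An \emph{observation} is a function $U$ of $(X,T)$. Applying the function to each letter gives the string $\bm U$, and $U=U_Q$ under our identification.

\begin{lemma}[Exchange]\label{Lem:Exchange}
For any two observations $U$ and $V$, the random variable
\begin{equation}
W\triangleq\big(Q,M,V_1^{Q-1},U_{Q+1}^n\big)
\end{equation}
satisfies $W\markov X\markov T$ and
\begin{equation}\label{Eqn:Exchange}
\frac1n\Big(H(M|\bm U)-H(M|\bm V)\Big)=H(W|U)-H(W|V).
\end{equation}
If $U$ is a function of $V$, then the right side equals $I(W;V|U)$, and $(W,U)$ determines $(Q,M,\bm U)$.
\end{lemma}

The lemma is proved in Appendix~\ref{App:Exchange}.

\section{The Heegard-Berger Problem}\label{Sec:HB}

\subsection{Operational Definitions}

Let $(\bm X,\bm Y_1,\bm Y_2)$ be $n$ i.i.d. copies of an arbitrary triple $(X,Y_1,Y_2)$. An $n$-block code has an encoder that maps $\bm X$ to a message $M\in\set M$ and, for $j=1,2$, a decoder that maps $(M,\bm Y_j)$ to a string $\bm{\hat X}_j$ over $\hat{\set X}_j$. All three maps may be stochastic. The distortion functions are $\delta_j:\set X\times\hat{\set X}_j\to[0,\infty)$. As in~\cite{TOW}, they are \emph{normal}, meaning that $\min_{\hat x}\delta_j(x,\hat x)=0$ for every $x$.

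\begin{definition}\label{Def:RD}
The RD function $R(D_1,D_2)$ is the infimum of the rates $R$ for which, given any $\epsilon>0$, some $n$-block code satisfies
\begin{equation}\label{Eqn:Code}
\frac1n\log|\set M|\le R+\epsilon
\quad\text{and}\quad
\frac1n\sum_{i=1}^n\mathbb E\,\delta_j(X_i,\hat X_{j,i})\le D_j+\epsilon,\quad j=1,2.
\end{equation}
\end{definition}

\begin{definition}
We call $\delta_1$ \emph{deterministic} if there is a map $\psi:\set X\to\hat{\set X}_1$ such that $\delta_1(x,\hat x)$ is $0$ for $\hat x=\psi(x)$ and $1$ otherwise. We then write $\tilde X\triangleq\psi(X)$.
\end{definition}

\subsection{Existing Results}

For a pair $(X,V)$, a normal distortion function $\delta$ and $D\ge0$, the Wyner-Ziv function is
\begin{equation}\label{Eqn:WZ}
S_V(D)\triangleq\min I(X;B|V).
\end{equation}
The minimum is over all $B$ with $B\markov X\markov V$ and $|\set B|\le|\set X|+1$ for which some map $\phi$ gives $\mathbb E\,\delta(X,\phi(B,V))\le D$.

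\begin{theorem}[Wyner and Ziv~\cite{WZ}; see also {\cite[Sec.~11.3]{EK}}]\label{Thm:WZ}\
\begin{enumerate}
\item[(i)] $S_V$ is continuous on $[0,\infty)$, and it is unchanged if $B$ may have any finite alphabet.
\item[(ii)] For each $\epsilon>0$, there are codes of arbitrarily large blocklength, for a single receiver with side information $\bm V$, with rate at most $S_V(D)+\epsilon$ and expected distortion at most $D+\epsilon$.
\end{enumerate}
\end{theorem}

Let $S(D_2)$ denote~\eqref{Eqn:WZ} with $V=(\tilde X,Y_2)$, $\delta=\delta_2$ and $D=D_2$. The definition of $S$ in~\cite{TOW} uses the chain $B\markov X\markov(Y_1,Y_2)$. This gives the same function, because in either case one optimises over the conditional law of $B$ given $X$.

The next lemma is a special case of~\cite[Thm.~2]{HB}. To keep the paper self-contained, Appendix~\ref{App:Achievability} proves it by the standard binning argument~\cite{SW,Cover,Sgarro}, following the scheme outlined for lossless coding in~\cite[Sec.~III-B]{TOW}.

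\begin{lemma}[Achievability]\label{Lem:Achievability}
If $\delta_1$ is deterministic and $H(\tilde X|Y_1)\ge H(\tilde X|Y_2)$, then
\begin{equation}
R(0,D_2)\le H(\tilde X|Y_1)+S(D_2).
\end{equation}
\end{lemma}

\subsection{The New Proof}

\begin{definition}[\cite{TOW}]\label{Def:CLN}
Let $L$ be a function of $X$. We write $\cln{Y_2}{Y_1}{L}$, and call $Y_2$ \emph{conditionally less noisy} than $Y_1$ given $L$, if
\begin{equation}
I(W;Y_2|L)\ge I(W;Y_1|L)\quad\text{whenever}\quad W\markov X\markov(Y_1,Y_2).
\end{equation}
\end{definition}

The chain in~\cite{TOW} has $(X,L)$ in the middle, which is equivalent when $L$ is a function of $X$. The next lemma is proved in Appendix~\ref{App:Converse} by applying Lemma~\ref{Lem:Exchange} to each arrow of~\eqref{Eqn:Path}.

\begin{lemma}[Converse]\label{Lem:Converse}
If $\delta_1$ is deterministic and $\cln{Y_2}{Y_1}{\tilde X}$, then
\begin{equation}
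R(0,D_2)\ge H(\tilde X|Y_1)+S(D_2).
\end{equation}
\end{lemma}

We arrive at the main theorem of~\cite{TOW}, with its original hypotheses.

\begin{theorem}[{\cite[Thm.~6]{TOW}}]\label{Thm:Main}
Suppose that $\delta_1$ is deterministic, $\cln{Y_2}{Y_1}{\tilde X}$ and $H(\tilde X|Y_1)\ge H(\tilde X|Y_2)$. Then, for every $D_2\ge0$,
\begin{equation}
R(0,D_2)=H(\tilde X|Y_1)+S(D_2).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Combine Lemmas~\ref{Lem:Achievability} and~\ref{Lem:Converse}.
\end{IEEEproof}

\begin{remark}
The less noisy condition is used only to discard the middle term of~\eqref{Eqn:Split}. If that term is kept, the same proof shows for every source that
\begin{equation}
R(0,D_2)\ge H(\tilde X|Y_1)+S(D_2)+\inf_{W\markov X\markov(Y_1,Y_2)}\big\{I(W;Y_2|\tilde X)-I(W;Y_1|\tilde X)\big\}.
\end{equation}
This is~\cite[Lem.~5(i)]{TOW} without its bound on $|\set W|$, which Theorem~\ref{Thm:Main} does not need.
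\end{remark}

\section{Successive Refinement with Side Information}\label{Sec:SR}

Lengthening the path~\eqref{Eqn:Path} handles more receivers. Suppose that the encoder produces messages $M_1,\ldots,M_K$, and that Receiver~$k$ decodes from $(M_1,\ldots,M_k,\bm Y_k)$. Achievability of nonnegative rates $(R_1,\ldots,R_K)$ is defined as in~\eqref{Eqn:Code}, with one rate constraint per message and one distortion constraint per receiver.

For $k<K$, let $\delta_k$ be deterministic with target $\tilde X_k=\psi_k(X)$. Put $Z_k\triangleq(\tilde X_1,\ldots,\tilde X_k)$, with $Z_0$ constant, and define
\begin{equation}
r_k\triangleq H(\tilde X_k|Z_{k-1},Y_k)\quad(k<K),\qquad r_K\triangleq S_{(Z_{K-1},Y_K)}(D_K),
\end{equation}
where the last quantity uses an arbitrary normal $\delta_K$.

\begin{theorem}\label{Thm:SR}
Suppose that $\cln{Y_{k+1}}{Y_k}{Z_k}$ and $r_k\ge H(\tilde X_k|Z_{k-1},Y_l)$ for all $1\le k<l\le K$. Then $(R_1,\ldots,R_K)$ is achievable with distortions $(0,\ldots,0,D_K)$ if and only if
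\begin{equation}\label{Eqn:SR}
R_1+\cdots+R_k\ge r_1+\cdots+r_k,\qquad k=1,\ldots,K.
\end{equation}
\end{theorem}

The case $K=3$ is~\cite[Thm.~10]{TOW}. The proof is in Appendix~\ref{App:SR}.

\appendices

\section{Proof of Lemma~\ref{Lem:Exchange}}\label{App:Exchange}

Write $W=(M,G)$ with $G\triangleq(Q,V_1^{Q-1},U_{Q+1}^n)$. Given $Q=i$, the variable $G$ involves only letters other than the $i$-th. Since the letters are i.i.d., $G$ is independent of $(U,V)$, and so $H(G|U)=H(G|V)$. Therefore
\begin{align}
H(W|U)-H(W|V)&=H(M|G,U)-H(M|G,V)\\
&=\frac1n\sum_{i=1}^n\Big(H(M|V_1^{i-1},U_i^n)-H(M|V_1^{i},U_{i+1}^n)\Big),
\end{align}
and the sum telescopes to $H(M|\bm U)-H(M|\bm V)$. This proves~\eqref{Eqn:Exchange}.

Given $Q=i$, $M$, $\bm X$ and all $T_k$ with $k\ne i$, the letter $T_i$ has law $P_{T|X}(\cdot|X_i)$. These conditioning variables determine $(W,X)$, so $W\markov X\markov T$.

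If $U$ is a function of $V$, then $H(W|V)=H(W|U,V)$, so the right side of~\eqref{Eqn:Exchange} is $I(W;V|U)$. Moreover, $W$ then determines every letter of $\bm U$ except $U_Q=U$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{Lem:Converse}}\label{App:Converse}

Take a code satisfying~\eqref{Eqn:Code} with $D_1=0$ and $\epsilon\le1/2$. We may assume that the decoders are deterministic, by fixing the private randomness of each at its best value. Apply Lemma~\ref{Lem:Exchange}, with $T=(Y_1,Y_2)$, to the three arrows of~\eqref{Eqn:Path}, and call the resulting variables $W_1$, $W_2$ and $W_3$. Adding the three identities gives the equality in
\begin{align}
R+\epsilon&\ge\frac1n\Big(H(M|\bm Y_1)-H(M|\bm X,\bm Y_2)\Big)\notag\\
&=\underbrace{I(W_1;\tilde X|Y_1)}_{\text{(a)}}
+\underbrace{I(W_2;Y_2|\tilde X)-I(W_2;Y_1|\tilde X)}_{\text{(b)}}
+\underbrace{I(W_3;X|\tilde X,Y_2)}_{\text{(c)}}.\label{Eqn:Split}
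\end{align}
Each $W_k$ satisfies $W_k\markov X\markov(Y_1,Y_2)$. We bound the three terms as follows.
\begin{enumerate}
\item[(a)] The pair $(W_1,Y_1)$ determines $(Q,M,\bm Y_1)$, and hence $\hat X_{1,Q}$. By~\eqref{Eqn:Code}, $\mathbb P[\hat X_{1,Q}\ne\tilde X]\le\epsilon$. By Fano's inequality, the term is at least $H(\tilde X|Y_1)-H_\text{b}(\epsilon)-\epsilon\log|\hat{\set X}_1|$.
\item[(b)] This term is nonnegative by Definition~\ref{Def:CLN}.
\item[(c)] The triple $(W_3,\tilde X,Y_2)$ determines $(Q,M,\bm Y_2)$, and hence $\hat X_{2,Q}$. By~\eqref{Eqn:Code}, $\mathbb E\,\delta_2(X,\hat X_{2,Q})\le D_2+\epsilon$. Taking $B=W_3$ in~\eqref{Eqn:WZ}, as Theorem~\ref{Thm:WZ}(i) permits, shows that the term is at least $S(D_2+\epsilon)$.
\end{enumerate}
Let $\epsilon\to0$ and use the continuity of $S$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{Lem:Achievability}}\label{App:Achievability}

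Put $r\triangleq H(\tilde X|Y_1)$ and fix $\epsilon>0$. Place the strings $\bm{\tilde x}$ independently and uniformly into $\lceil2^{n(r+2\epsilon)}\rceil$ bins, and send the bin index of $\bm{\tilde X}$. Receiver~$j$ looks in that bin for a unique member of the list
\begin{equation}
\big\{\bm{\tilde x}:\ P_{\bm{\tilde X}|\bm Y_j}(\bm{\tilde x}|\bm Y_j)\ge2^{-n(r+\epsilon)}\big\},
\end{equation}
and it guesses arbitrarily if there is no unique member. Since $H(\tilde X|Y_j)\le r$ for both $j$, the law of large numbers puts $\bm{\tilde X}$ on both lists with probability tending to one. Each list has at most $2^{n(r+\epsilon)}$ members, so it contains another string from the same bin with probability at most $2^{-n\epsilon}$. Hence, for every large $n$, some binning lets both receivers recover $\bm{\tilde X}$ with probability at least $1-\epsilon$.

Append the message of a code from Theorem~\ref{Thm:WZ}(ii) for the side information $(\bm{\tilde X},\bm Y_2)$. Receiver~2 decodes it using its estimate of $\bm{\tilde X}$. The total rate is at most $r+S(D_2)+3\epsilon+1/n$, and the two distortions are at most $\epsilon$ and $D_2+\epsilon+\epsilon\max\delta_2$. Since $\epsilon$ is arbitrary, the lemma follows. \hfill$\blacksquare$

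\section{Proof of Theorem~\ref{Thm:SR}}\label{App:SR}

\emph{Converse:} Fix $k$, put $Z_K\triangleq X$, and repeat Appendix~\ref{App:Converse} with $M=(M_1,\ldots,M_k)$, $T=(Y_1,\ldots,Y_K)$ and the path
\begin{equation}
(Z_0,Y_1)\to(Z_1,Y_1)\to(Z_1,Y_2)\to(Z_2,Y_2)\to\cdots\to(Z_k,Y_k).
\end{equation}
The contributions of the arrows sum to at most $R_1+\cdots+R_k+k\epsilon$. An arrow $(Z_j,Y_j)\to(Z_j,Y_{j+1})$ contributes a nonnegative term, as in~(b). An arrow $(Z_{j-1},Y_j)\to(Z_j,Y_j)$ contributes at least $r_j-o(1)$ as $\epsilon\to0$, by~(a) if $j<K$ and by~(c) if $j=K$. This gives~\eqref{Eqn:SR}.

\emph{Achievability:} For each $k<K$, bin $\bm{\tilde X}_k$ at rate $r_k+2\epsilon$ as in Appendix~\ref{App:Achievability}. By the entropy hypotheses, every Receiver~$l\ge k$ can recover it with high probability from the bin index and $(\bm Z_{k-1},\bm Y_l)$, where $\bm Z_{k-1}$ has been decoded from the earlier indices. A Wyner-Ziv code of rate at most $r_K+\epsilon$ supplies the $K$-th index. Write the $K$ indices in order as one binary string, pad it with zeros, and cut it into messages of $\lceil n(R_k+3\epsilon)\rceil$ bits, $k=1,\ldots,K$. By~\eqref{Eqn:SR}, the first $k$ messages contain the first $k$ indices when $n$ is large. The distortions are bounded as in Appendix~\ref{App:Achievability}. \hfill$\blacksquare$

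\end{document}
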